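\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[A short disproof of the acyclic directed bunkbed conjecture]
{A short disproof of the acyclic directed bunkbed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Przyby{\l}owski's theorem that the Bunkbed Conjecture fails for simple acyclic directed graphs. It consists of one local computation, used twice, and works for every $p\in(0,1)$.
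\end{abstract}

\maketitle

\section{Introduction}

Kasteleyn's Bunkbed Conjecture of 1985 (see \cite[Remark 5]{BK}) says that in percolation on two stacked copies of a graph, ending in the copy where one started is at least as easy as ending in the other. Hollom \cite{Hollom} refuted its analogue for hypergraphs, and Gladkov, Pak and Zimin \cite{GPZ} turned his example into a counterexample to the conjecture itself. This note concerns the version for acyclic directed graphs.

The \emph{bunkbed graph} of a directed or undirected graph $G$ has two vertices $x^-$ and $x^+$ for each vertex $x$ of $G$. Each edge $(x,y)$ of $G$ gives two \emph{horizontal} edges: $(x^-,y^-)$ in the lower \emph{bunk} and $(x^+,y^+)$ in the upper one. In addition, $x^-$ and $x^+$ are joined by a single \emph{vertical} edge, which may be crossed in either direction. Under the measure $\PP_p$ all these edges are independently \emph{open} with probability $p$ and \emph{closed} otherwise. We write $a\to b$ if a path of open edges, respecting any orientations, leads from $a$ to $b$.

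For acyclic directed graphs the conjecture was proposed by Leander \cite{Leander}:

\begin{conjecture}\label{conj}
If $u$ and $v$ are vertices of an acyclic directed graph, then
\[
\PP_p(u^-\to v^-)\ge \PP_p(u^-\to v^+).
\]
\end{conjecture}

In the undirected setting this inequality is known for complete graphs \cite{vHL}, for forests (see \cite{DJP}), and for any fixed graph when $p$ is close enough to $1$ \cite{HKN}. In the directed setting Hollom \cite{Hollom} found a counterexample with multiple edges and directed cycles. Przyby{\l}owski \cite{Prz} removed both features, and so disproved Conjecture~\ref{conj}, at $p=1/2$. His proof splits each of the two events into six parts and matches four pairs of parts by mirroring suitable sets of edges. The remaining parts are compared using an enumeration of cases and an arrow-reversing symmetry of the graph. We replace this analysis by a one-step recursion, which gives his theorem for all $p$.

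\begin{theorem}\label{thm:main}
Let $0<p<1$. Then some simple acyclic directed graph has two vertices $u$ and $v$ for which
\[
\PP_p(u^-\to v^-)<\PP_p(u^-\to v^+).
\]
For $p=1/2$, a graph on $1510$ vertices suffices.
\end{theorem}

The example is the graph $G_k$ of Figure~\ref{fig:graph}. It has ten main vertices
\begin{equation}\label{eq:order}
u,\ s_1,\ y_1,\ z_1,\ t_1,\ s_2,\ y_2,\ z_2,\ t_2,\ v,
\end{equation}
and we give $u$ the additional names $y_0$ and $t_0$. The main vertices span the nine edges
\[
(s_i,y_i),\quad (y_i,z_i),\quad (y_{i-1},z_i),\quad (z_i,t_i)\quad\text{for } i=1,2,
\qquad\text{and}\quad (y_2,v).
\]
We then add three \emph{bundles} $t_0\Rightarrow s_1$, $t_1\Rightarrow s_2$ and $t_2\Rightarrow v$. A bundle $a\Rightarrow b$ consists of $k$ new \emph{middle} vertices $w$, each with edges $(a,w)$ and $(w,b)$. Thus $G_k$ is simple and has $3k+10$ vertices. Extend the order \eqref{eq:order} by placing the middle vertices of $a\Rightarrow b$ between $a$ and $b$. Every edge then points forwards, so $G_k$ is acyclic.

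\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vx/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small},
  ed/.style={-{Stealth}},
  bu/.style={double,double distance=2pt,-{Implies}}]
\node[vx] (u)  at (0,0)    {$u$};
\node[vx] (s1) at (1.7,0)  {$s_1$};
\node[vx] (y1) at (3.0,0)  {$y_1$};
\node[vx] (z1) at (4.3,0)  {$z_1$};
\node[vx] (t1) at (5.6,0)  {$t_1$};
\node[vx] (s2) at (7.3,0)  {$s_2$};
\node[vx] (y2) at (8.6,0)  {$y_2$};
\node[vx] (z2) at (9.9,0)  {$z_2$};
\node[vx] (t2) at (11.2,0) {$t_2$};
\node[vx] (v)  at (12.9,0) {$v$};
\foreach \a/\b in {s1/y1,y1/z1,z1/t1,s2/y2,y2/z2,z2/t2} {\draw[ed] (\a) -- (\b);}
\foreach \a/\b in {u/s1,t1/s2,t2/v} {\draw[bu] (\a) -- (\b);}
\draw[ed] (u)  to[bend left=40]  (z1);
\draw[ed] (y1) to[bend right=30] (z2);
\draw[ed] (y2) to[bend left=40]  (v);
\end{tikzpicture}
\caption{The graph $G_k$. Each double arrow stands for $k$ internally disjoint directed paths of length two.}
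\label{fig:graph}
\end{figure}

In Section~\ref{sec:cond} we condition on every bundle connecting both bunks at its start to both bunks at its end, and find that the difference of the two probabilities is exactly $-p^9(1-p)^{10}$. In Section~\ref{sec:uncond} a union bound removes the conditioning.

The construction is essentially Przyby{\l}owski's: $G_k$ is his graph $G_2^k$ with two edges contracted, and $y_1,z_1,y_2,z_2$ are his vertices $3,4,6,7$. The bundles and the argument of Section~\ref{sec:uncond} are also taken from \cite{Prz}, and a similar blow-up appears earlier in \cite{Hollom}. Our contribution is the computation in Section~\ref{sec:cond}. The proof uses no result from these papers.

\section{Notation}\label{sec:notation}

Fix $p\in(0,1)$ and put $q=1-p$. A vertex $a$ of the bunkbed graph of $G_k$ is \emph{reached} if $u^-\to a$, and $r(a)$ is the indicator of this event. For a vertex $x$ of $G_k$ let
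\[
\Delta(x)=r(x^-)-r(x^+).
\]
So $\Delta(x)=1$ if only the lower copy of $x$ is reached, $\Delta(x)=-1$ if only the upper copy is, and $\Delta(x)=0$ otherwise. For $i=0,1,2$ write
\[
\Delta_i=\Delta(y_i),\qquad T_i=\max\{r(t_i^-),r(t_i^+)\}.
\]

An open path never moves backwards in the order of the vertices. Hence which copies of $x$ are reached depends only on the edges between copies of vertices up to and including $x$. We may therefore reveal the reached vertices in order, by the following rule. For $x\ne u$, a copy of $x$ is reached if an open horizontal edge enters it from a reached vertex, or if this holds for the other copy and the vertical edge at $x$ is open. The rule treats the two bunks alike.

\section{Conditioned bunkbed model}\label{sec:cond}

\begin{definition}
Let $C$ be the event that each bundle $a\Rightarrow b$ has a middle vertex $w$ for which the vertical edge at $w$ and both copies of $(a,w)$ and of $(w,b)$ are open. The \emph{conditioned model} is the measure $\PP_p(\,\cdot\mid C)$, and $\EE_C$ denotes its expectation.
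\end{definition}

In this model the edges between copies of main vertices are still open with probability $p$, independently of each other and of all other edges. Moreover, a bundle $a\Rightarrow b$ passes on all or nothing. If some copy of $a$ is reached, then both copies of $b$ are reached, and if not, then no copy of any of its middle vertices is reached.

\begin{proposition}\label{prop:cond}
For every $k\ge1$ we have $\EE_C[\Delta(v)]=-p^9q^{10}$.
\end{proposition}

Here is the reason for the sign. Two paths arriving at $z_i$ in the same bunk share one edge to $t_i$, whereas paths arriving in opposite bunks have one each. So reaching $t_i$ biases $y_i$ towards the bunk opposite to that of $y_{i-1}$, and missing $t_i$ biases it towards the same bunk. To reach exactly one copy of $v$ we must reach $t_1$ and miss $t_2$. The initial bias towards the lower bunk is thus reversed exactly once.

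\begin{proof}[Proof of Proposition~\ref{prop:cond}]
The reversal is expressed by the following identity.

\begin{claim}\label{claim}
For $i=1,2$ we have
\[
\EE_C[\Delta_i]=0\qquad\text{and}\qquad
\EE_C[\Delta_iT_i]=-p^4q^4\,\EE_C[\Delta_{i-1}T_{i-1}].
\]
\end{claim}

\begin{proof}[Proof of claim]
Condition further on all edges between copies of vertices up to and including $s_i$, and write $\PP'$ and $\EE'$ for the resulting probability and expectation. This fixes $T_{i-1}$ and the reached copies of $y_{i-1}$. It suffices to prove
\begin{equation}\label{eq:step}
\EE'[\Delta_i]=0\qquad\text{and}\qquad \EE'[\Delta_iT_i]=-p^4q^4\,\Delta_{i-1}T_{i-1}.
\end{equation}
If $T_{i-1}=0$, then no copy of $s_i$ or $y_i$ is reached, so $\Delta_i=0$ and \eqref{eq:step} holds.

Let $T_{i-1}=1$, so that both copies of $s_i$ are reached. Then $\Delta_i\neq0$ precisely when exactly one copy of $(s_i,y_i)$ is open and the vertical edge at $y_i$ is closed. Each of the values $\Delta_i=\pm1$ therefore has probability $pq^2$. This gives $\EE'[\Delta_i]=0$ and
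\[
\EE'[\Delta_iT_i]=pq^2 d,\qquad\text{where}\quad
d=\PP'(T_i=1\mid\Delta_i=1)-\PP'(T_i=1\mid\Delta_i=-1).
\]
It remains to show that $d=-p^3q^2\Delta_{i-1}$. Exchanging the two bunks shows that $d=0$ when $\Delta_{i-1}=0$, and reduces the case $\Delta_{i-1}=-1$ to the case $\Delta_{i-1}=1$.

So let $\Delta_{i-1}=1$ and $\Delta_i=\pm1$. Exactly two horizontal edges lead from reached vertices to copies of $z_i$, one from $y_{i-1}^-$ and one from the reached copy of $y_i$. Let $n$ be the number of reached copies of $z_i$. Given $n$, we have $T_i=1$ with probability $1-q^n$. If at most one of the two edges is open, or if the vertical edge at $z_i$ is open, then $n$ is the same whichever bunk the second edge lies in. In the remaining case, which has probability $p^2q$, we have $n=1$ if $\Delta_i=1$ and $n=2$ if $\Delta_i=-1$. Hence
\[
d=p^2q\bigl((1-q)-(1-q^2)\bigr)=-p^3q^2.\qedhere
\]
\end{proof}

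Now $T_0=1$, and $\Delta_0$ is the indicator that the vertical edge at $u$ is closed. Thus $\EE_C[\Delta_0T_0]=q$, and two applications of the claim give $\EE_C[\Delta_2T_2]=p^8q^9$.

If $T_2=1$ or the vertical edge at $v$ is open, then $\Delta(v)=0$. Otherwise a copy of $v$ is reached precisely when the copy of $y_2$ in the same bunk is reached and the edge between them is open. The vertical edge at $v$ and the two copies of $(y_2,v)$ are independent of all other edges, so
\[
\EE_C[\Delta(v)]=pq\,\EE_C[\Delta_2(1-T_2)]=pq\,(0-p^8q^9)=-p^9q^{10}.\qedhere
\]
\end{proof}

\section{Unconditioned bunkbed model}\label{sec:uncond}

For large $k$ the event $C$ is so likely that conditioning on it cannot affect the sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each middle vertex has its five edges open with probability $p^5$, independently of the others. Hence $\eta=1-\PP_p(C)\le3(1-p^5)^k$. Since $\Delta(v)\le1$, Proposition~\ref{prop:cond} shows that in $G_k$
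\[
\PP_p(u^-\to v^-)-\PP_p(u^-\to v^+)\le-(1-\eta)p^9q^{10}+\eta\le-p^9q^{10}+6(1-p^5)^k,
\]
which is negative for large $k$. For $p=1/2$ we may take $k=500$, because
\[
6\,(31/32)^{500}<6e^{-500/32}<10^{-6}<2^{-19}.\qedhere
\]
\end{proof}

\end{document}
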